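\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}


\begin{document}

\title{\bf A polynomial invariant of holomorphic maps from the complex unit ball to type IV domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Xiao and Yuan on real-parameter families of mutually inequivalent minimum holomorphic isometries from the unit ball to type IV classical domains. The parameters are read off from the roots of a single determinant. The argument treats all target dimensions at once and decides equivalence in a larger family with $n+1$ parameters. We also give short proofs of the accompanying results on minimum target dimension and on degree.
\end{abstract}

\section{Introduction}

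A holomorphic map $F: D \rightarrow \Omega$ between bounded symmetric domains is an isometry if it pulls back the Bergman metric of $\Omega$ to a positive constant multiple of that of $D$. The study of such maps goes back to Calabi \cite{C} and was taken up again by Clozel-Ullmo \cite{CU} and Mok \cite{M2}. Mok \cite{M3} found isometries from the unit ball to irreducible domains of higher rank that are not totally geodesic. Chan-Mok \cite{CM} showed that, for the normalized metrics, the images of balls are components of linear sections of the compact dual (see also \cite{Ch}). Isometries from $\mathbb{B}^n$ to the type IV domain $D^{IV}_{n+1}$ were classified in \cite{CM}, \cite{UWZ}, \cite{XY2}. For the remaining classical domains, Ding-Yuan \cite{DY} recently proved uniqueness when the ball has maximal dimension.

Higher codimension was studied by Xiao-Yuan \cite{XY1}. They showed that, for $n \geq 2$ and each $m$ with $n+2 \leq m \leq 2n+2$, there is a real-parameter family of mutually inequivalent minimum isometries from $\mathbb{B}^n$ to $D^{IV}_m$ \cite[Theorem 4.1]{XY1}. This theorem is our main concern. Their maps contain the square root of a quadratic polynomial. They reduce an equivalence of two maps to a congruence of the two quadrics under $U(n,1)$, and exclude the congruence by a long computation with minors. The reduction is written out for $m=n+2$, and the main step of the computation for $n=3$. We know of no other proof in the literature.

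We work instead with the linear span $W$ of the image of the map in the Borel embedding. Automorphisms of the ball do not move $W$, so $U(n,1)$ plays no role. Automorphisms of the target preserve two real quadratic forms on $W$. The discriminant of their pencil is therefore an invariant, and for the maps in question it equals
$$(1-t^2\cos^2 2\theta_0)\prod_{j=1}^n (t^2-\cos^2 2\theta_j),$$
where $\theta_0, \cdots, \theta_n$ are the angles defining the map. No analysis of the square root and no congruence lemma is needed. The idea of viewing the image as a linear section is due to Chan-Mok \cite{CM}. The discriminant of a pencil is classical (cf. \cite{G}), and pairs consisting of a Hermitian and a symmetric form are familiar from the study of complex points of real submanifolds (cf. \cite{SS}). Our contribution is to apply this invariant to $W$.

In Section 3 we test minimality at the origin, construct the maps, and recover the results of \cite{XY1} on minimum isometries and minimum proper maps. In Section 4 we prove the main theorem in a stronger form. Its complete proof consists of Lemma \ref{min}, Theorem \ref{family} and Section 4, and the only outside facts used are the standard ones recalled in Section 2. Section 5 contains the degree estimates. We do not revisit the examples in Section 6 of \cite{XY1}.

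\section{Preliminaries}

Vectors are rows. For $Z, Z' \in \mathbb{C}^m$ write $Z \cdot Z'=\sum_j Z_jZ'_j$ and $|Z|^2=Z \cdot \overline{Z}$. Put
$$\rho(Z)=1-|Z|^2+\tfrac{1}{4}|Z \cdot Z|^2, \qquad D^{IV}_m=\{Z \in \mathbb{C}^m: |Z|^2<2,\ \rho(Z)>0\}.$$
The Bergman metrics are
$$\omega_{D^{IV}_m}=-m\sqrt{-1}\,\partial\bar\partial \log \rho, \qquad \omega_{\mathbb{B}^n}=-(n+1)\sqrt{-1}\,\partial\bar\partial\log(1-|z|^2).$$
In particular, a holomorphic map $F: \mathbb{B}^n \rightarrow D^{IV}_m$ with $\rho(F(z))=1-|z|^2$ is a proper isometry.

Regard $\mathbb{C}^m$ as the span of the first $m$ coordinate vectors of $\mathbb{C}^{m+2}$, and equip $\mathbb{C}^{m+2}$ with the complex bilinear form
$$(x,y)=x_1y_1+\cdots+x_my_m-x_{m+1}y_{m+1}-x_{m+2}y_{m+2}.$$
The vector $e=\frac{1}{\sqrt{2}}(0, \cdots, 0, 1, -\sqrt{-1})$ and its conjugate are orthogonal to $\mathbb{C}^m$, and $(e,e)=0$, $(e,\bar e)=-1$. The Borel embedding sends $Z$ to the line through
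$$\widehat{Z}=Z+e+\tfrac{1}{2}(Z \cdot Z)\,\bar e.$$
The domain $D^{IV}_m$ is homogeneous, and its automorphisms are linear in these coordinates (cf. \cite{H}, \cite{M1}): for each $\phi \in {\rm Aut}(D^{IV}_m)$ there is a {\it real} matrix $T \in O(m,2)$ such that
\begin{equation}\label{aut}
\widehat{\phi(Z)} \text{ is a nonzero multiple of } \widehat{Z}\,T \quad \text{for every } Z \in D^{IV}_m.
\end{equation}
It is clear from the definition that real orthogonal transformations of $\mathbb{C}^m$ are automorphisms of $D^{IV}_m$.

\section{Minimum maps from $\mathbb{B}^n$ to $D^{IV}_m$}

The maps {\it equivalent} to $F: \mathbb{B}^n \rightarrow D^{IV}_m$ are the maps $\phi \circ F \circ \psi$ with $\phi \in {\rm Aut}(D^{IV}_m)$ and $\psi \in {\rm Aut}(\mathbb{B}^n)$. Following \cite{XY1}, we call $F$ {\it minimum} if none of them has the form $(G,0)$. In \cite{XY1} minimality is checked map by map, through real linear relations among homogeneous coordinates. Evaluating such a relation at the origin gives a general criterion.

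\begin{lemma}\label{min}
Let $F: \mathbb{B}^n \rightarrow D^{IV}_m$ be nonconstant and holomorphic with $F(0)=0$. Let $d$ be the dimension of the real span of its components. Then $F$ is equivalent to $(G, {\bf 0})$ for some $G: \mathbb{B}^n \rightarrow D^{IV}_d$, and $F$ is minimum if and only if $d=m$.
\end{lemma}

\begin{proof}
The vectors $a \in \mathbb{R}^m$ with $F \cdot a \equiv 0$ form a subspace of dimension $m-d$. A real orthogonal transformation moves it to the span of the last $m-d$ coordinate vectors. This gives $G$, and shows that $F$ is not minimum if $d<m$.

Conversely, suppose that the last component of $\phi \circ F \circ \psi$ vanishes. By (\ref{aut}), the $m$-th column $a \in \mathbb{R}^{m+2} \setminus \{0\}$ of $T$ satisfies $\sum_j a_j \widehat{F}_j \equiv 0$. Since $\widehat{F}(0)=e$, we get $a_{m+1}-\sqrt{-1}a_{m+2}=0$, so $a_{m+1}=a_{m+2}=0$. Thus $a$ is a real relation among the components of $F$, and $d<m$.
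\end{proof}

\subsection{Minimum isometries}

We first construct the maps. Let $\Theta=(\theta_0; \theta_1, \cdots, \theta_n) \in [0, \pi/4]^{n+1}$. Call $\Theta$ {\it admissible} if $\theta_1, \cdots, \theta_n$ are not all equal to $\pi/4$. Put
$$c_j=\cos 2\theta_j \in [0,1], \qquad m=m(\Theta)=n+1+\#\{0 \leq j \leq n: \theta_j>0\}.$$
Divide the coordinates of $\mathbb{C}^m$ into consecutive blocks labelled $1, \cdots, n, 0$, where block $j$ has size one if $\theta_j=0$ and size two otherwise. Let $u_j$ be the vector supported in block $j$ with entries $(1)$ or $(\cos\theta_j, \sqrt{-1}\sin\theta_j)$, respectively. Then
\begin{equation}\label{gram}
u_j \cdot \bar u_l=\delta_{jl}, \qquad u_j \cdot u_l=c_j\delta_{jl} \qquad (0 \leq j, l \leq n).
\end{equation}
Using the principal square root, define on $\mathbb{B}^n$
$$I_\Theta=\sum_{j=1}^n z_ju_j+hu_0, \quad \text{where} \quad h=\frac{q}{1+\sqrt{1-c_0q}}, \quad q=\sum_{j=1}^n c_jz_j^2.$$
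When $c_0>0$ we have $h=(1-\sqrt{1-c_0q})/c_0$. Up to the sign of the last coordinate, the maps $I_{n+k}$ $(2 \leq k \leq n+2)$, $R_{2n+1}$ and $R_{2n+2}$ of \cite{XY1} are all of this form.

\begin{theorem}\label{family}
For admissible $\Theta$, the map $I_\Theta$ is a minimum holomorphic isometry from $\mathbb{B}^n$ to $D^{IV}_{m(\Theta)}$.
\end{theorem}

\begin{proof}
On $\mathbb{B}^n$ we have $|q|<1$, so $h$ is holomorphic and $|h|<1$. Also $q+c_0h^2=2h$. By (\ref{gram}),
\begin{equation}\label{two}
I_\Theta \cdot I_\Theta=2h, \qquad |I_\Theta|^2=|z|^2+|h|^2<2.
\end{equation}
Hence $\rho(I_\Theta)=1-|z|^2$, and $I_\Theta$ is a proper isometry into $D^{IV}_m$.

Since $h=q/2+O(|z|^4)$ and $q \not\equiv 0$, the functions $1, z_1, \cdots, z_n, h$ are linearly independent over $\mathbb{C}$. The components of $I_\Theta$ are nonzero real multiples of distinct members of the list $z_j, \sqrt{-1}z_j, h, \sqrt{-1}h$. They are therefore independent over $\mathbb{R}$, and Lemma \ref{min} applies.
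\end{proof}

\begin{remark}
{\rm The remaining maps $R_{n+k}$, $2 \leq k \leq n$, of \cite[Theorem 3.2]{XY1} are handled in the same way. They are obtained by taking $\theta_n=\pi/4$, omitting block $0$, and setting $R=\sum_{j=1}^n z_ju_j+h\bar u_n$ with $h=q/(2-2z_n)$. Here $|q| < 1-|z_n|^2$, so $|h|<1$, and $R$ satisfies (\ref{two}). Already the linear parts of its components are independent over $\mathbb{R}$, so $R$ is a minimum isometry.}
\end{remark}

The number $m(\Theta)$ takes every value from $n+1$ to $2n+2$. No larger value occurs for a minimum isometry.

\begin{theorem}[{\cite[Theorem 3.1]{XY1}}]\label{bound}
If $n \geq 2$ and $m>2n+2$, every holomorphic isometry from $\mathbb{B}^n$ to $D^{IV}_m$ is equivalent to $(G, {\bf 0})$ for some holomorphic isometry $G: \mathbb{B}^n \rightarrow D^{IV}_{2n+2}$.
\end{theorem}

We need the following known normal form (cf. \cite{CM}, \cite{UWZ}, \cite{XY2}). The proof combines the signature count of \cite{XY2} with the argument of Calabi \cite{C} and D'Angelo \cite{D2}.

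\begin{lemma}\label{normal}
Let $n \geq 2$, let $F: \mathbb{B}^n \rightarrow D^{IV}_m$ be a holomorphic isometry with $F(0)=0$, and put $h=\frac12 F \cdot F$. Then
$$F=\sum_{j=1}^n z_jv_j+hv_0,$$
where $v_1, \cdots, v_n$ are orthonormal for the Hermitian product. If $h \not\equiv 0$, then so are $v_0, v_1, \cdots, v_n$.
\end{lemma}

\begin{proof}
For some $\mu>0$ the function $\log\rho(F)-\mu\log(1-|z|^2)$ is pluriharmonic. Its Taylor series has no purely holomorphic or antiholomorphic terms, so it is zero. Thus
$$|F|^2-|h|^2=1-(1-|z|^2)^\mu=:\sum_{\gamma \neq 0} d_\gamma|z^\gamma|^2.$$
Write $F=\sum a_\gamma z^\gamma$ and $h=\sum b_\gamma z^\gamma$. The identity says that the vectors $(a_\gamma, b_\gamma)$ are mutually orthogonal, with squared lengths $d_\gamma$, for the Hermitian form $|a|^2-|b|^2$ of signature $(m,1)$. So at most $m$ of the $d_\gamma$ are positive and at most one is negative. If $\mu<1$, all $d_\gamma$ are positive. If $\mu>1$, the $n(n+1)/2 \geq 3$ coefficients with $|\gamma|=2$ are negative. Hence $\mu=1$.

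As $b_\gamma=0$ for $|\gamma|=1$, the linear coefficients $v_1, \cdots, v_n$ of $F$ are orthonormal and orthogonal to the higher ones. For $|\gamma|, |\eta| \geq 2$ we have $a_\gamma \cdot \bar a_\eta=b_\gamma \bar b_\eta$. If $h \equiv 0$, these $a_\gamma$ vanish. Otherwise fix $\eta$ with $b_\eta \neq 0$ and put $v_0=a_\eta/b_\eta$. Then $|v_0|=1$ and $|a_\gamma-b_\gamma v_0|^2=0$ for all $|\gamma| \geq 2$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{bound}:} By homogeneity we may assume that the map fixes $0$. By Lemma \ref{normal} its components lie in the complex span of $z_1, \cdots, z_n, h$, which has real dimension at most $2n+2$. Lemma \ref{min} gives $G$, which is an isometry because $\rho(G, {\bf 0})=\rho(G)$. \qed

\subsection{Minimum proper maps}

For proper maps there is no such bound. As in \cite{XY1}, we compose an isometry with a monomial map between balls. An explicit instance of D'Angelo's tensor construction \cite{D2} replaces the appeal to \cite{HJY} made there.

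\begin{theorem}[{\cite[Theorem 3.3]{XY1}}]
Minimum proper holomorphic maps from $\mathbb{B}^n$ to $D^{IV}_m$ exist whenever $m>n \geq 1$.
\end{theorem}

\begin{proof}
Let $G_1(z)=z$ and $G_{k+1}=(z_1, \cdots, z_{n-1}, z_n/\sqrt{2}, z_nG_k/\sqrt{2})$. Since
$$1-|G_{k+1}|^2=1-|z|^2+\tfrac12|z_n|^2(1-|G_k|^2),$$
each $G_k$ maps $\mathbb{B}^n$ properly to $\mathbb{B}^{N}$, $N=kn$. Its components $g_1, \cdots, g_N$ are positive multiples of the distinct monomials $z_n^lz_j$, $0 \leq l<k$, $1 \leq j \leq n$.

Choose $k$ with $N<m \leq N+n$, and then $\Theta \in [0, \pi/4)^{N+1}$ with $\theta_0=0$ and $m(\Theta)=m$. The map $I_\Theta \circ G_k$ is proper and fixes $0$. Its last component $g=1-\sqrt{1-\sum c_jg_j^2}$ has real Taylor coefficients. If $g$ were a polynomial, then $1-\sum c_jg_j^2=(1-g)^2$ would be nonnegative on $\mathbb{R}^n$, which it is not. So $g_1, \cdots, g_N, g$ are independent over $\mathbb{C}$, and minimality follows as in Theorem \ref{family}.
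\end{proof}

\section{Inequivalent families of isometries}

Let $n \geq 2$ and fix $\alpha, \beta \in (0, \pi/4)$. The map $I_{n+k, \theta}: \mathbb{B}^n \rightarrow D^{IV}_{n+k}$ of \cite{XY1} is $I_\Theta$ for the following admissible $\Theta$:
$$\begin{array}{lll}
k=2: & \Theta=(0; \theta, 0, \cdots, 0), & 0<\theta \leq \pi/4;\\[1mm]
3 \leq k \leq n+1: & \Theta=(0; \theta, \underbrace{\beta, \cdots, \beta}_{k-2}, 0, \cdots, 0), & \beta \leq \theta \leq \pi/4;\\[1mm]
k=n+2: & \Theta=(\alpha; \theta, \beta, \cdots, \beta), & \beta \leq \theta \leq \pi/4.
\end{array}$$
In the last case \cite{XY1} reverses the sign of the last coordinate, which is an automorphism of the target.

\begin{theorem}[{\cite[Theorem 4.1]{XY1}}]\label{main}
Let $n \geq 2$ and $2 \leq k \leq n+2$, and let $\theta, \theta'$ lie in the range given above. Then $I_{n+k, \theta}$ is a minimum holomorphic isometry, and it is equivalent to $I_{n+k, \theta'}$ if and only if $\theta=\theta'$.
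\end{theorem}

The first assertion is Theorem \ref{family}. The second is a special case of the next result.

\begin{theorem}\label{class}
Let $\Theta, \Theta'$ be admissible with $m(\Theta)=m(\Theta')$. Then $I_\Theta$ and $I_{\Theta'}$ are equivalent if and only if $\theta_0=\theta'_0$ and $(\theta'_1, \cdots, \theta'_n)$ is a permutation of $(\theta_1, \cdots, \theta_n)$.
\end{theorem}

\begin{proof}
A permutation of $\theta_1, \cdots, \theta_n$ is realized by permuting coordinates in the source and blocks in the target. We prove the converse.

For a holomorphic map $F: \mathbb{B}^n \rightarrow D^{IV}_m$, let $W_F \subset \mathbb{C}^{m+2}$ be the complex span of the vectors $\widehat{F}(z)$, $z \in \mathbb{B}^n$. For $t \in \mathbb{R}$ consider the real quadratic form
$$Q_t(x)={\rm Re}\,(x,x)-t\,(x, \bar x).$$
Let $P_F(t)$ be the determinant of $Q_t|_{W_F}$ in a fixed real basis of $W_F$. A change of basis multiplies this polynomial by a positive constant.

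\medskip

{\bf Claim:} Up to a positive constant, $P_F$ depends only on the equivalence class of $F$.

\medskip

{\bf Proof of Claim:} The maps $F \circ \psi$ and $F$ have the same image, so (\ref{aut}) gives $W_{\phi \circ F \circ \psi}=W_FT$. As $T$ is real and preserves $(\cdot, \cdot)$, we have $Q_t(xT)=Q_t(x)$. This proves the claim.

\medskip

Now take $F=I_\Theta$. By (\ref{two}),
$$\widehat{F}=\sum_{j=1}^n z_ju_j+e+h\,(u_0+\bar e).$$
The functions $z_1, \cdots, z_n, 1, h$ are linearly independent, so $u_1, \cdots, u_n, e, u_0+\bar e$ is a complex basis of $W_F$. For $x=\sum_{j=1}^n \zeta_ju_j+\sigma e+\tau(u_0+\bar e)$, equation (\ref{gram}) gives
$$(x,x)=\sum_{j=1}^n c_j\zeta_j^2-2\sigma\tau+c_0\tau^2, \qquad (x, \bar x)=\sum_{j=1}^n|\zeta_j|^2-|\sigma|^2.$$
In the real and imaginary parts of $\zeta_j, \sigma, \tau$, the matrix of $Q_t$ is thus block diagonal, with blocks
$$\begin{bmatrix} c_j-t & 0\\ 0 & -c_j-t \end{bmatrix} \ (1 \leq j \leq n), \qquad
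\begin{bmatrix} t & -1\\ -1 & c_0 \end{bmatrix}, \qquad
\begin{bmatrix} t & 1\\ 1 & -c_0 \end{bmatrix}.$$
Therefore
$$P_{I_\Theta}(t)=(1-c_0^2t^2)\prod_{j=1}^n(t^2-c_j^2).$$
If this polynomial has degree $2n$, then $c_0=0$. Otherwise its largest root is $1/c_0$, since all $c_j$ lie in $[0,1]$. So the equivalence class of $I_\Theta$ determines $c_0$, and the remaining roots determine $c_1, \cdots, c_n$ up to order. As $\cos 2\theta$ is injective on $[0, \pi/4]$, the theorem follows.
\end{proof}

\begin{remark}
{\rm Appending zero components to $F$ does not change $P_F$. Hence Theorem \ref{class} also holds for the maps $(I_\Theta, {\bf 0})$ into any common target, which contains \cite[Remark 4.3]{XY1}. Note also that the quadric $1-c_0q=0$ used in \cite{XY1} depends only on the products $c_0c_j$, whereas $P_{I_\Theta}$ recovers the factors separately.}
\end{remark}

\section{Degree estimates}

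Write a rational map in lowest terms as $(P_1, \cdots, P_m)/R$. Its degree is the largest of the degrees of $P_1, \cdots, P_m, R$. The following statement combines Theorems 5.2, 5.3 and Proposition 5.5 of \cite{XY1}. We start from the same quadratic equation for $h$ as that paper.

\begin{theorem}
Let $n \geq 2$ and let $F: \mathbb{B}^n \rightarrow D^{IV}_m$ be a rational holomorphic isometry with $F(0)=0$. Then either $\deg F=2$, or $F$ is linear. In the second case $m \geq 2n$, the map $F$ is totally geodesic, and a real orthogonal transformation of the target carries it to
$$L(z)=\tfrac{1}{\sqrt{2}}\left(z_1, \sqrt{-1}z_1, \cdots, z_n, \sqrt{-1}z_n, 0, \cdots, 0\right).$$
\end{theorem}

\begin{proof}
Write $F=\sum z_jv_j+hv_0$ as in Lemma \ref{normal}. The function $h=\frac12 F \cdot F$ is rational and vanishes to order at least two at $0$.

Suppose first that $h \not\equiv 0$. Expanding $F \cdot F$ gives
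$$2h=ah^2+2ph+q,$$
with a constant $a$, a linear form $p$ and a quadratic form $q$. If $a \neq 0$, then $h$ is integral over $\mathbb{C}[z]$, hence a polynomial, of some degree $d \geq 2$. This is impossible, since $ah^2$ would be the only term of degree $2d$. So $h=q/(2-2p)$ and $\deg F \leq 2$. If $F=P/R$ had degree one, then $P \cdot \bar v_1=z_1R$ would force $R$ to be constant. Then $h=F \cdot \bar v_0$ would be linear, a contradiction. Thus $\deg F=2$.

Suppose next that $h \equiv 0$. Then $F=\sum z_jv_j$ with $v_j \cdot v_l=0$ and $v_j \cdot \bar v_l=\delta_{jl}$. These relations say that the $2n$ real vectors $\sqrt{2}\,{\rm Re}\,v_j$, $\sqrt{2}\,{\rm Im}\,v_j$ are orthonormal. Hence $m \geq 2n$, and an orthogonal transformation carries $F$ to $L$. Finally, let $J$ act by $(x,y) \mapsto (-y,x)$ on each of the first $n$ pairs of coordinates and trivially on the others. Then $L(\mathbb{B}^n)$ is the fixed point set of the automorphism $\sqrt{-1}J$ of $D^{IV}_m$, so it is totally geodesic.
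\end{proof}

\end{document}
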